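\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GF}{GF}

\begin{document}
\title[The subfield case]{On the subfield case of the Matroid Structure Theorem}
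\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Matroid Structure Theorem announced by Geelen, Gerards, and Whittle builds the members of a proper minor-closed class of matroids over a finite field from three kinds of pieces: those close to frame matroids, those close to duals of frame matroids, and those close to matroids over a subfield. We prove the part that concerns subfields, with no assumption on connectivity.

Let $\F$ be a finite field of characteristic $p$. We show that every $\F$-represented matroid with no $\PG(m-1,\F)$-minor has a tree-decomposition of bounded adhesion with the following property. At each node that hosts a large projective geometry over $\GF(p)$, a perturbation of bounded rank yields a matroid over a proper subfield, to which the branches are attached by direct sums and $2$-sums. We deduce the subfield template theorem announced by the same authors. The main tool is Lov\'asz's matroid matching theorem, applied to a representation together with its Frobenius conjugate.
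\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of graph minors rests on a theorem of Robertson and Seymour \cite{rs03}, which decomposes every graph that omits a fixed minor into well-understood pieces. Geelen, Gerards, and Whittle have announced a counterpart for matroids over a finite field $\F$; see \cite{ggw13}, and \cite[Conjecture 1.1]{gvz18} for an informal statement. In this Matroid Structure Theorem, each member of a proper minor-closed class has a tree-decomposition whose pieces are close to frame matroids, to duals of frame matroids, or to matroids over a proper subfield of $\F$. Tools for the proof continue to be published \cite{ggw26}, but to our knowledge the proof itself has not appeared.

Precise statements for highly connected matroids were given, without proof, in \cite{ggw15}. Grace and Van Zwam \cite{gvz18} showed that some of these are false. Their examples concern the frame outcomes, and they expected the subfield outcome to survive. In this paper we establish the subfield outcome for all matroids, highly connected or not.

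We begin with some definitions. An \emph{$\F$-represented matroid} on $E$ is a family $(a_e:e\in E)$ of vectors over $\F$, taken up to linear isomorphism of its span and scaling of its members. A \emph{rank-$(\leq t)$ perturbation} of it is obtained by adding a matrix of rank at most $t$ to a representation matrix. It is \emph{confined} to a subfield $\F_0$ if it has a representation matrix with all entries in $\F_0$. A $2$-sum creates no new projective geometry, so in the absence of connectivity we need the following weaker notion.

\begin{definition}\label{def:modulo}
Let $\cP=\{E_1,\dots,E_g\}$ be a partition of the ground set of an $\F$-represented matroid $M$. Then $M$ is \emph{confined to $\F_0$ modulo $\cP$} if it has a representation $(a_e)$ in a space $V_0\oplus V_1\oplus\dots\oplus V_g$, with $V_0=\F^r$, for which there are $v_1,\dots,v_g\in\F_0^r$ such that $a_e\in\F v_i\oplus V_i$ whenever $e\in E_i$.
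\end{definition}

In other words, the parts are attached by direct sums and $2$-sums to a matroid over $\F_0$.

A \emph{tree-decomposition} of $M$ is a tree together with a partition of $E(M)$ into possibly empty \emph{bags}, one for each node. A \emph{branch} at a node is the union of the bags in one component of the forest obtained by deleting that node. The \emph{adhesion} is the largest value of the connectivity function $\lambda_M$ on a branch. The \emph{partition at} a node consists of its nonempty branches and the singletons of its bag. A projective geometry minor $N$ of $M$ \emph{lives} at a node if no branch at that node contains a basis of $N$. If $r(N)$ exceeds the adhesion, then $N$ lives at exactly one node. Our main result is the following.

\begin{theorem}\label{thm:global}
Let $\F$ be a finite field of characteristic $p$, and let $m\in\mathbb{Z}_+$. There are integers $n>t$ such that every $\F$-represented matroid $M$ has a tree-decomposition of adhesion at most $t$ with the following property. For each node $z$ at which a $\PG(n-1,p)$-minor lives, there is a subfield $\F_0$ of $\F$ such that
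\begin{itemize}
\item[(i)] $M$ has a $\PG(m-1,\F_0)$-minor, and
\item[(ii)] $M$ is a rank-$(\leq t)$ perturbation of a represented matroid that is confined to $\F_0$ modulo the partition at $z$.
\end{itemize}
\end{theorem}

Every proper minor-closed class of $\F$-represented matroids omits some $\PG(m-1,\F)$, and then (i) forces $\F_0$ to be a proper subfield. Conversely, such a decomposition rules out large geometries over $\F$ (Remark \ref{rem:converse}). The theorem says nothing about the other nodes, which is where the frame outcomes are expected. We derive it from a local theorem, which describes $M$ relative to the tangle of a single geometry.

\begin{theorem}\label{thm:local}
Let $\F$ be a finite field of characteristic $p$, and let $m\in\mathbb{Z}_+$. There are $n,t\in\mathbb{Z}_+$ such that, if $M$ is an $\F$-represented matroid with a minor $N\cong\PG(n-1,p)$, then there is a subfield $\F_0$ of $\F$ such that
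\begin{itemize}
\item[(i)] $M$ has a $\PG(m-1,\F_0)$-minor whose ground set lies in $E(N)$, and
\item[(ii)] $M$ is a rank-$(\leq t)$ perturbation of a represented matroid that is confined to $\F_0$ modulo a partition in which no part contains a basis of $N$.
\end{itemize}
\end{theorem}

Specializing to highly connected matroids, we obtain the two subfield statements of \cite{ggw15}. One is the perturbation statement \cite[Theorem 3.4]{ggw15}, and the other is the exact description by subfield templates \cite[Theorem 4.1]{ggw15}.

The closest published results are these. Geelen and Nelson \cite{gn17} proved a perturbation theorem for matroids, not necessarily representable, that have a \emph{spanning} projective geometry as a restriction. Geelen and Kapadia \cite{gk13} used the Confinement Theorem of Pendavingh and Van Zwam \cite{pvz10} to show that a $3$-connected representable matroid with a large $\PG(n-1,q)$-minor and no $U_{2,q^2+1}$-minor is $\GF(q)$-representable. Nelson and Van Zwam \cite{nvz15} treated matroids with a large geometry minor that are representable over two fields with a common subfield. For Theorem \ref{thm:local} a single obstruction to confinement does not suffice. We must find many independent ones, and keep the geometry while doing so.

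After the preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:witnesses} that either there are many independent obstructions or a small perturbation removes all of them. This resembles the treatment of path packing problems by linear matroid matching (see \cite{s03}). Section \ref{sec:linking} shows how to reroute a minor through a geometry. The main results are proved in Section \ref{sec:structure}, by an induction in the spirit of iterative compression \cite{rsv04}: a smallest counterexample already has the required structure with a slightly larger perturbation, and we use that structure to shrink the perturbation. Section \ref{sec:discussion} covers templates and the consequences for the hypotheses of \cite{gvz18}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of Oxley \cite{o11}, and $\varepsilon(M)$ is the number of points of $M$. When a representation $(a_e)$ is fixed, $\spn{A}$ is the span of $(a_e:e\in A)$.

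Throughout, $\F$ is a fixed finite field of characteristic $p$, and all constants may depend on it. When a subfield $\F_0$ is under discussion, we write $q=|\F_0|$ and $d=[\F:\F_0]$, and $\sigma$ is the automorphism $x\mapsto x^q$, applied to vectors entrywise. A vector of $\F^r$ is \emph{rational} if it lies in $\F_0^r$, and a subspace is \emph{rational} if it is spanned by rational vectors. A subspace of dimension $c$ lies in a rational subspace of dimension at most $dc$. A $\sigma$-invariant subspace is rational, by uniqueness of the reduced echelon form.

\begin{definition}
For $\F$-represented matroids $M$ and $M'$ on $E$, let $\dist(M,M')$ be the minimum of $\dim(U+U')-\dim(U\cap U')$, where $U,U'\subseteq\F^E$ range over the row spaces of their representation matrices.
\end{definition}

This is the least number of elementary lifts and projections that turn $M$ into $M'$. If $\dist(M,M')\leq t$, then $M$ is a rank-$(\leq t)$ perturbation of $M'$, and the latter implies that $\dist(M,M')\leq 2t$; see \cite[Lemma 2.1]{ggw15}, which is proved in \cite{gvz18}. Passing to the quotient by a subspace $P$ moves a matroid a distance of at most $\dim(P\cap\spn{E})$. Also,
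\begin{equation}\label{eq:split}
\dist\bigl(M,\;M|A\oplus M|(E-A)\bigr)\leq\lambda_M(A).
\end{equation}

\begin{lemma}\label{lem:dist}
Suppose that $\dist(M,M')\leq t$.
\begin{itemize}
\item[(i)] The same bound holds for the duals, and for $M/C\backslash D$ and $M'/C\backslash D$.
\item[(ii)] For $A\subseteq E$, each of $\lambda_M(A)$ and $r(M)-r_M(A)$ changes by at most $t$ when $M$ is replaced by $M'$.
\item[(iii)] If $(a'_e)$ represents $M'$ in a space $V'$, then there are a space $L$, vectors $\ell_e\in L$, and a subspace $P$ of $V'\oplus L$, with $\dim L+\dim P\leq t$, such that the vectors $(a'_e,\ell_e)$ represent $M$ modulo $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate for one lift or projection, and follow by induction. For (iii), append rows to the representation of $M'$ until its row space is $U+U'$, and let $P$ be the annihilator of $U$ in the column space.
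\end{proof}

We will use four known theorems. The first is a form of the fundamental theorem of projective geometry; see \cite[Theorem 3.4]{n13}.

\begin{theorem}\label{thm:unique}
If an $\F$-represented matroid is a projective geometry of order $q$ and rank at least $3$, then $\GF(q)$ is a subfield of $\F$, and the matroid is confined to it.
\end{theorem}

\begin{theorem}[Geelen and Kabell \cite{gk09}]\label{thm:gk}
For all integers $l,q,n\geq2$ there is an integer $\alpha$ such that every matroid $M$ with no $U_{2,l+2}$-minor and with $\varepsilon(M)\geq\alpha q^{r(M)}$ has a $\PG(n-1,q')$-minor for some prime power $q'>q$.
\end{theorem}

Next is Tutte's Linking Theorem, in the form given in \cite[Section 8.5]{o11}. Here $\kappa_M(A,B)$ is the minimum of $\lambda_M(Z)$ over $A\subseteq Z\subseteq E-B$.

\begin{theorem}\label{thm:tutte}
For disjoint $A,B\subseteq E(M)$ there is a set $C\subseteq E(M)-(A\cup B)$ that is skew to $A$, is skew to $B$, and satisfies $\sqcap_{M/C}(A,B)=\kappa_M(A,B)$.
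\end{theorem}

\begin{theorem}[Lov\'asz \cite{l80}]\label{thm:lovasz}
Let $\mathcal{L}$ be a finite family of $2$-dimensional subspaces of a vector space. The largest size of a subfamily whose sum is direct equals the minimum of
\[\dim K+\sum_{i=1}^g\left\lfloor\tfrac12\dim\bigl((\spn{\mathcal{L}_i}+K)/K\bigr)\right\rfloor\]
over all subspaces $K$ and all partitions $\{\mathcal{L}_1,\dots,\mathcal{L}_g\}$ of $\mathcal{L}$.
\end{theorem}

Let $N$ be a minor of $M$ that is a projective geometry, possibly with parallel elements added. For $A\subseteq E=E(M)$, write $r_N(A)$ for $r_N(A\cap E(N))$, and call $A$ \emph{$N$-small} if $r_N(A)<r(N)$. Two hyperplanes do not cover a projective geometry, so $A$ and $E-A$ are not both $N$-small, and
\begin{equation}\label{eq:small}
\lambda_M(A)\geq\min\{r_N(A),r_N(E-A)\}.
\end{equation}
In particular, $r_N(A)\leq\lambda_M(A)$ if $A$ is $N$-small. We use these facts freely.

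The next lemma says that a geometry survives a perturbation. A similar coloring argument appears in \cite{gk13}.

\begin{lemma}\label{lem:common}
For all $a\geq3$ and $t\geq0$ there is an integer $n_0(a,t)>a$ with the following property. If $N\cong\PG(n-1,q)$, where $n\geq n_0(a,t)$, and $\dist(N,N')\leq t$, then $N|H=N'|H\cong\AG(a,q)$ for some set $H$. In particular, $N$ and $N'$ have a common minor isomorphic to $\PG(a-1,q)$.
\end{lemma}

\begin{proof}
Represent $N$ by rational vectors $a_e\in\F^n$, and $N'$ by the vectors $(a_e,\ell_e)$ modulo $P$, as in Lemma \ref{lem:dist}(iii). Some rational subspace $V$ of dimension at least $n-dt$ meets the projection of $P$ to $\F^n$ trivially. Choose an affine hyperplane of $V\cap\F_0^n$ that avoids $0$. After scaling, each of its vectors is some $a_e$; give it the color $\ell_e$. There are at most $|\F|^t$ colors. For large $n$, the Hales--Jewett Theorem \cite{hj63} gives a monochromatic affine subspace $H$ of dimension $a$. On $H$, the vector $\ell_e$ is a linear function of $a_e$. Hence the span of these vectors $(a_e,\ell_e)$ projects injectively into $V$, and so meets $P$ trivially. Thus $N|H=N'|H$. For the last statement, contract an element of $H$ and simplify.
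\end{proof}

A representation as in Definition \ref{def:modulo} is \emph{standard} if $\spn{E_i}=\F v_i\oplus V_i$ for all $i\geq 1$. This can always be arranged. If $v_i\in\spn{E_i}$, replace $V_i$ by $V_i\cap\spn{E_i}$; otherwise, replace $V_i$ by $\spn{E_i}$ and $v_i$ by $0$. Note also that a union $A$ of $k$ parts satisfies $\lambda_M(A)\leq k$.

\begin{lemma}\label{lem:core}
Let $M$ be confined to $\F_0$ modulo $\{E_1,\dots,E_g\}$, and let $N=M/C\backslash D$ be a projective geometry of rank at least $3$ for which every part is $N$-small. Then each part contains at most one element of $N$. If $E_i$ contains such an element $e_i$, then $v_i\notin\spn{C}$, and $a_{e_i}$ is a nonzero multiple of $v_i$ modulo $\spn{C\cap E_i}$. Moreover, $e_i\mapsto i$ is an isomorphism from $N$ to a minor of the matroid represented by $v_1,\dots,v_g$.
\end{lemma}

\begin{proof}
We have $r_N(E_i)\leq\lambda_M(E_i)\leq1$, which gives the first statement. Since $e_i$ is not a coloop of $N$, some vector of $\spn{C\cap E_i}$ has the same $V_i$-component as $a_{e_i}$. Since $e_i$ is not a loop, the second statement follows. The third holds because $V_0\cap\spn{C}$ is spanned by those $v_i$ that lie in $\spn{C\cap E_i}$.
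\end{proof}

\section{Witnesses}\label{sec:witnesses}

In this section $\F_0$ is a proper subfield of $\F$. Let $M$ have a fixed representation $(a_e:e\in E)$, let $X$ be an independent set, and let $W=\spn{X}$. We use $(a_x:x\in X)$ as a basis to identify $W$ with $\F^X$, so that $\sigma$ acts on $W$.

\begin{definition}
The \emph{trace} of a set $J\subseteq E-X$ is the subspace $S=\spn{J}\cap W$. We call $J$ a \emph{$j$-witness for $X$} if $\dim S\geq j$ and $S\cap\sigma S=\{0\}$.
\end{definition}

Contracting a witness lowers the dimension of $W$ while keeping most of its rational points distinct. Witnesses thus play the role of the unstable sets of \cite{n13,gn13}, where a weak form of Theorem \ref{thm:lovasz} is applied to the lines of a spanning geometry. The next lemma expresses the definition as a matching condition.

\begin{lemma}\label{lem:test}
Suppose that $M$ is represented by vectors $a_e\in\F^s$ modulo a subspace $P$, and fix a basis of $P$. For $J\subseteq E-X$, let $A(J)$ be the matrix with columns $(a_x,\sigma a_x)$ for $x\in X$, and columns $(u,0)$ and $(0,\sigma u)$ as $u$ runs through $(a_e:e\in J)$ and the basis of $P$. If
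\begin{equation}\label{eq:test}
A(J)\text{ has independent columns and }|J|\geq r(M)-|X|+j,
\end{equation}
then $J$ is a $j$-witness. Conversely, if there is a $j$-witness, then some set $J$ satisfies \eqref{eq:test} and is such that $J\cup X$ spans $M$.
\end{lemma}

\begin{proof}
The columns $(u,0)$ and $(0,\sigma u)$ are independent if and only if $J$ is independent in $M$. They span $\sum c_x(a_x,\sigma a_x)$ if and only if both $c$ and $\sigma^{-1}c$ lie in the trace $S$ of $J$. So $A(J)$ has independent columns if and only if $J$ is independent and $S\cap\sigma S=\{0\}$. For independent $J$ we have $\dim S=|J|+|X|-r_M(J\cup X)$, which proves the first statement. For the second, take a basis of a $j$-witness $J'$ and add to it a basis of $M/(J'\cup X)$. This does not change the trace.
\end{proof}

We also need an approximate form of Galois descent. Products of vectors are taken entrywise.

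\begin{lemma}\label{lem:descent}
Let $b\in(\F^\times)^I$, and define $\tau$ on $\F^I$ by $\tau(c)=\sigma(bc)$. If $Z$ is a subspace with $\dim(Z+\tau Z)\leq\dim Z+k$, then there are $y\in(\F^\times)^I$ and a rational subspace $Z'$ such that $Z\subseteq yZ'$ and $\dim Z'\leq\dim Z+d(q-1)k$.
\end{lemma}

\begin{proof}
The map $\tau^d$ multiplies the $i$-th coordinate by the norm of $b_i$, which lies in $\F_0^\times$. Hence $\tau^{d(q-1)}$ is the identity. The sum $Z^+$ of the spaces $\tau^iZ$ is therefore $\tau$-invariant and has dimension at most $\dim Z+d(q-1)k$.

Being invariant under $\tau^d$, the space $Z^+$ is the direct sum of its intersections with the eigenspaces of $\tau^d$, and these are coordinate subspaces. So we may assume that all $b_i$ have the same norm. Dividing $b$ by one of its entries leaves $Z^+$ invariant and makes this norm $1$. By Hilbert's Theorem 90, there is $y\in(\F^\times)^I$ with $\sigma b=y/\sigma y$. Then $\tau(c)=y\,\sigma(c/y)$, so $Z'=y^{-1}Z^+$ is $\sigma$-invariant.
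\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:rooted}
Let $j\geq1$. If there is no $j$-witness for $X$, then $\dist(M,M')\leq8dqj$ for some $M'$ that is confined to $\F_0$ modulo a partition in which every part has fewer than $2j$ elements of $X$.
\end{theorem}

\begin{proof}
Represent $M$ in $V=\F^r$, where $r=r(M)$. In the quotient of $V\oplus V$ by the vectors $(a_x,\sigma a_x)$ with $x\in X$, associate with each $e\in E$ the span of $(a_e,0)$ and $(0,\sigma a_e)$. Apply Theorem \ref{thm:lovasz} to those of these spaces that have dimension $2$, and put each remaining element, including each element of $X$, in a part by itself. By Lemma \ref{lem:test}, we obtain a partition $\{E_1,\dots,E_g\}$ of $E$ and a subspace $K$ of $V\oplus V$, containing each $(a_x,\sigma a_x)$, such that
\begin{equation}\label{eq:lovasz}
\dim K+\sum_i\lfloor\rho_i/2\rfloor<r+j.
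\end{equation}
Here $U_i=\spn{E_i}$, and $\rho_i$ is the dimension of $U_i\oplus\sigma U_i$ modulo $K$. Take $K$ maximal subject to \eqref{eq:lovasz}. Then each $\rho_i$ is odd or zero, since otherwise we could add a vector of $U_i\oplus\sigma U_i$ to $K$.

Let $P_1$ and $\sigma P_2$ be the projections of $K$ to the two summands, and let
\[K_1=\{u:(u,0)\in K\},\qquad K_2=\{u:(0,\sigma u)\in K\}.\]
Then $W\subseteq P_1\cap P_2$. The spaces $P_1/K_1$ and $P_2/K_2$ have the same dimension $s$, and $\dim K=\dim K_1+\dim K_2+s$. For $k\in\{1,2\}$, let $\alpha_{ik}=\dim U_i/(U_i\cap P_k)$. Let $\gamma_i$ be the dimension of $(U_i\cap P_1)\oplus\sigma(U_i\cap P_2)$ modulo $K$. Thus
\[\rho_i=\alpha_{i1}+\alpha_{i2}+\gamma_i\qquad\text{and}\qquad\dim(U_i\cap P_k)/(U_i\cap K_k)\leq\gamma_i.\]

Let $I^+=\{i:\gamma_i>0\}$, let $E^+$ be the union of the corresponding parts, and let $E^0=E-E^+$. Put $H=K_1+K_2+\spn{E^0}$. The natural map
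\[\psi_k:\bigoplus_{i\in I^+}U_i/(U_i\cap P_k)\longrightarrow V/(P_k+H)\]
is surjective, so a dimension count gives
\[\eta_k:=\dim H+s+\sum_{i\in I^+}\alpha_{ik}-r=\dim\bigl((P_k\cap H)/K_k\bigr)+\dim\ker\psi_k.\]

\begin{claim}\label{cla:slack}
$\eta_1+\eta_2+2\dim(K_1\cap K_2)+\sum_{i\in I^+}(\gamma_i-1)<2j$.
\end{claim}

\begin{subproof}
If $\gamma_i=0$, then $U_i$ has dimension $\alpha_{ik}$ modulo $K_k$, and hence dimension at most $\lfloor\rho_i/2\rfloor$ modulo $K_1+K_2$. If $\gamma_i>0$, then $\rho_i$ is odd. The left side of \eqref{eq:lovasz} is therefore at least
\[\dim H+\dim(K_1\cap K_2)+s+\tfrac12\sum_{i\in I^+}(\alpha_{i1}+\alpha_{i2}+\gamma_i-1).\]
Doubling gives the claim.
\end{subproof}

A bar will denote an image in $V/H$. Let $\overline M$ be the matroid represented by $(\overline a_e:e\in E^+)$.

\begin{claim}\label{cla:cut}
We have $|X\cap E^0|<2j$ and $\dist(M,\;M|E^0\oplus\overline M)\leq4j$.
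\end{claim}

\begin{subproof}
Let $R_k=P_k+\spn{E^+}$. Then $R_k+H=V$ and $\dim R_k\leq\dim K_k+s+\sum_{i\in I^+}\alpha_{ik}$. Hence $K_k$ has codimension at most $\eta_k$ in $R_k\cap H$, and so
\[\dim(R_1\cap R_2\cap H)\leq\eta_1+\eta_2+\dim(K_1\cap K_2)<2j.\]
Since $R_1\cap R_2$ contains $W$ and $\spn{E^+}$, each of $|X\cap E^0|$, $\lambda_M(E^0)$, and $\dim(\spn{E^+}\cap H)$ is less than $2j$. Now use \eqref{eq:split}.
\end{subproof}

For $i\in I^+$, let $Y_{ik}$ be the image of $U_i\cap P_k$ in $V/H$, so that $\dim Y_{ik}\leq\gamma_i$. Call $i$ \emph{regular} if $\gamma_i=1$ and both $\psi_1$ and $\psi_2$ are injective on the $i$-th summand. By Claim \ref{cla:slack}, fewer than $2j$ indices in $I^+$ are not regular, and the sum of $\gamma_i$ over these indices is less than $4j$.

For regular $i$ we have $\dim\overline U_i=\alpha_{ik}+\dim Y_{ik}$. Also, $\alpha_{i1}+\alpha_{i2}$ is even, because $\rho_i$ is odd. So $Y_{i1}$ and $Y_{i2}$ have the same dimension, which is $0$ or $1$. Let $I$ be the set of regular indices for which it is $1$. For $i\in I$, choose $w_{ik}\in(U_i\cap P_k)-H$. Neither $(w_{i1},0)$ nor $(0,\sigma w_{i2})$ lies in $K$, and $\gamma_i=1$, so we may scale to obtain
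\begin{equation}\label{eq:tie}
(w_{i1},\sigma w_{i2})\in K.
\end{equation}

Let $D$ be the kernel of the summation map from the external direct sum $\bigoplus_{i\in I^+}\overline U_i$ to $V/H$. Thus $\overline M$ is represented in this direct sum modulo $D$. Let
\[Z_k=\Bigl\{c\in\F^I:\sum c_iw_{ik}\in H\Bigr\},\qquad D_k=\{(c_i\overline w_{ik})_{i\in I}:c\in Z_k\}\subseteq D.\]
The space $D\cap\bigoplus_iY_{ik}$ has codimension at most $\dim\ker\psi_k<2j$ in $D$, and $D_k$ consists of its members that vanish at the indices that are not regular. So $D_k$ has codimension at most $6j$ in $D$.

\begin{claim}\label{cla:tau}
There is $b\in(\F^\times)^I$ such that $c\mapsto\sigma(bc)$ maps a subspace of codimension at most $8j$ in $Z_1$ into $Z_1$.
\end{claim}

\begin{subproof}
Define $b_i$ by $\overline w_{i1}=b_i\overline w_{i2}$ if these vectors are parallel, and let $b_i=1$ otherwise. In both cases, $c_i\overline w_{i1}=c'_i\overline w_{i2}$ implies $c'_i=b_ic_i$. Since $D_1\cap D_2$ has codimension at most $6j$ in $D_1$, multiplication by $b$ maps a subspace of codimension at most $6j$ in $Z_1$ into $Z_2$.

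If $c\in Z_2$, then $\sum c_iw_{i2}\in P_2\cap H$. This vector lies in $K_2$ for all $c$ in a subspace of codimension at most $\eta_2<2j$. For such $c$, it follows from \eqref{eq:tie} that $\sum\sigma(c_i)w_{i1}\in K_1$, and so $\sigma c\in Z_1$.
\end{subproof}

By Lemma \ref{lem:descent}, we have $Z_1\subseteq yZ'$, where $Z'$ is rational and $\dim Z'\leq\dim Z_1+8d(q-1)j$. Let $D'=\{(c_iy_i\overline w_{i1})_{i\in I}:c\in Z'\}$, and let $M''$ be the matroid on $E^+$ represented in $\bigoplus\overline U_i$ modulo $D'$. Both $D$ and $D'$ contain $D_1$, so $\dist(\overline M,M'')\leq6j+8d(q-1)j$.

The matroid $M''$ is confined to $\F_0$ modulo $\{E_i:i\in I^+\}$. Indeed, take $V_0=\F^I/Z'$. For $i\in I$, let $v_i$ be the image of $y_i\overline w_{i1}$, and let $V_i$ be a complement of $\F\overline w_{i1}$ in $\overline U_i$. For the other indices, let $v_i=0$ and $V_i=\overline U_i$.

Finally, let $M'=M|E^0\oplus M''$, with $E^0$ as one more part. By Claim \ref{cla:cut}, every part has fewer than $2j$ elements of $X$. Since $d\geq2$, we have $\dist(M,M')\leq10j+8d(q-1)j\leq8dqj$.
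\end{proof}

\section{Linking to a Geometry}\label{sec:linking}

A witness is useful only if the rational points of $W$ can be made into elements at the same time. We prepare for this here. Given a projective geometry minor $N$ of $M$, call a set $Z$ \emph{$N$-linked} if it is $N$-small and $\lambda_M(Z')\geq\lambda_M(Z)$ for every $N$-small set $Z'\supseteq Z$. The \emph{guts} of $Z$ is $\spn{Z}\cap\spn{E-Z}$, a space of dimension $\lambda_M(Z)$. The first lemma is a variant of a tangle lemma of Nelson and Van Zwam \cite{nvz15}.

\begin{lemma}\label{lem:link}
For each $b\geq3$ there is an integer $n_1(b)>b$ with the following property. Let $M$ be an $\F_0$-represented matroid on $E$ with a minor $N\cong\PG(n-1,q)$, where $n\geq n_1(b)$. Let $Z$ be an $N$-linked set with guts $G$ and with $\lambda_M(Z)\leq b$. Then there are a set $C\subseteq E-Z$ that is skew to $Z$ and a set $H\subseteq E(N)-(Z\cup C)$ such that $(M/C)|H\cong\PG(b-1,q)$ and $G\subseteq\spn{H\cup C}$.
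\end{lemma}

\begin{proof}
Let $n_1(b)=n_0(b,b)+b$ and $z=\lambda_M(Z)$. Theorem \ref{thm:tutte} gives the following.
\begin{itemize}
\item[($*$)] If $A\subseteq E-Z$ and $\kappa_M(Z,A)=z$, then $G\subseteq\spn{A\cup C_0}$ for some $C_0\subseteq E-(Z\cup A)$ that is skew to $Z$ and skew to $A$.
\end{itemize}
Indeed, $\spn{Z}\cap\spn{A\cup C_0}$ is then a subspace of $G$ of dimension $z$. We use induction on $|E-Z|$.

Suppose that some $N$-small set $Z'\supsetneq Z$ has $\lambda_M(Z')=z$. Then $Z'$ is $N$-linked. Let $G'$ be its guts, and let $C'$ and $H$ be the sets given by induction. Apply ($*$) with $A=E-Z'$. Since $C_0\subseteq Z'$, we have $G\subseteq G'+\spn{C_0}$. As $C'$ is skew to $Z\cup C_0$, and $C_0$ is skew to $Z$ and to $C'\cup H$, the sets $C'\cup C_0$ and $H$ are as required.

So we may assume that there is no such $Z'$. Suppose that some element $e$ lies outside $Z\cup E(N)$, and let $M_1\in\{M\backslash e,M/e\}$ have $N$ as a minor. Every $N$-small set $Z_1\supseteq Z$ in $M_1$ satisfies $\lambda_{M_1}(Z_1)\geq\lambda_M(Z_1\cup e)-1\geq z$. Hence $Z$ is $N$-linked in $M_1$, with $\lambda_{M_1}(Z)=z$. Let $C_1$ and $H$ be given by induction. If $M_1=M\backslash e$, then the guts is unchanged, and we take $C=C_1$. If $M_1=M/e$, we take $C=C_1\cup e$. This set is skew to $Z$ because $\lambda_M(Z\cup e)>z$ implies that $Z$ does not span $e$.

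It remains to treat the case $E-Z\subseteq E(N)$. Now $N|(E-Z)$ is the quotient of $M|(E-Z)$ by a subspace of $G$. It contains a flat of $N$ of rank $n-z$, since $r_N(Z)\leq z$. By Lemma \ref{lem:common}, we have $M|A=N|A\cong\AG(b,q)$ for some $A\subseteq E-Z$. By \eqref{eq:small} and the fact that $Z$ is $N$-linked, $\kappa_M(Z,A)=z$. Take $C_0$ from ($*$). As $A$ has rank $b+1>z$, some $e\in A$ lies outside $G+\spn{C_0}$. Then $C=C_0\cup e$ is skew to $Z$, and we obtain $H$ by simplifying $(M/C)|(A-e)$.
\end{proof}

We will apply this to families that are rational except in a few coordinates.

\begin{lemma}\label{lem:lift}
Let $(b_e:e\in E)$ be vectors in $\F^r\oplus L$ whose components in $\F^r$ are rational and represent a matroid $M$. Let $Q$ be a subspace containing $L$. Then there are a linear surjection $\phi:\F^{r'}\to\F^r\oplus L$ and rational vectors $(\tilde b_e:e\in E\cup B)$ such that
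\begin{itemize}
\item[(i)] $\phi(\tilde b_e)=b_e$ for all $e\in E$,
\item[(ii)] $|B|\leq d\dim Q$ and $\phi^{-1}(Q)\subseteq\spn{B}$, and
\item[(iii)] $M$ is a minor of the matroid represented by $(\tilde b_e:e\in E\cup B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis of $L$ over $\F_0$; it has $l=d\dim L$ members. Let $\phi:\F^r\oplus\F^l\to\F^r\oplus L$ fix $\F^r$ and send the unit vectors of $\F^l$ to this basis. Each $b_e$ has a rational preimage $\tilde b_e$. Let $B$ index the unit vectors of $\F^l$, together with at most $d\dim(Q\cap\F^r)$ rational vectors whose span contains $Q\cap\F^r$. Contracting the former and deleting the latter gives $M$.
\end{proof}

\begin{lemma}\label{lem:reroute}
For all $c\geq1$ and $\theta\geq3$ there is an integer $n_2(c,\theta)$ with the following property. In the setting of Lemma \ref{lem:lift}, suppose that $\dim Q\leq c$ and that $M$ has a minor $N\cong\PG(n-1,q)$ with $n\geq n_2(c,\theta)$. Let $h=dc+1$, and let $Y_1,\dots,Y_h$ be disjoint $\theta$-element subsets of a basis of $N$. Then there is an index $k$ such that, for each $J\subseteq E-Y_k$, some $J'\subseteq E-Y_k$ satisfies the following, where spans refer to the vectors $b_e$.
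\begin{itemize}
\item[(i)] $\spn{J'}\cap(Q+\spn{Y_k})=\spn{J}\cap(Q+\spn{Y_k})$.
\item[(ii)] Every nonzero $\F_0$-linear combination of $(b_y:y\in Y_k)$ is congruent modulo $\spn{J'}$ to a multiple of $b_e$ for some $e\in E(N)-Y_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $n_2(c,\theta)>\max\{h(dc+\theta),n_1(dc+\theta)\}$. Let $M_0$ be the $\F_0$-represented matroid on $E\cup B$ given by Lemma \ref{lem:lift}. It suffices to prove (i) and (ii) in $M_0$, with $\spn{B}$ in place of $Q$. They persist when scalars are extended to $\F$, and they pass through $\phi$ because $\phi^{-1}(Q)\subseteq\spn{B}$. From now on, spans and $\lambda$ refer to $M_0$.

Choose $N$-small sets $Z_0\supseteq B$ and $Z_k\supseteq B\cup Y_k$, for $1\leq k\leq h$, each minimizing $\lambda$. Let $z=\lambda(Z_0)$, so that $z\leq|B|<h$. Suppose that $\lambda(Z_k)<z+\theta$ for all $k\geq1$. The intersection of $Z_k$ with $Z_1\cup\dots\cup Z_{k-1}$ is $N$-small and contains $B$, for $k\geq2$. Submodularity therefore gives
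\[\lambda(Z_1\cup\dots\cup Z_h)\leq z+h(\theta-1)<h\theta.\]
But the rank of this union in $N$ lies between $h\theta$ and $h(dc+\theta)<n$, contrary to \eqref{eq:small}.

Hence $\lambda(Z_k)\geq z+\theta$ for some $k$. Let $Z=Z_0\cup Y_k$. This set is $N$-small, and $\lambda(Z)\leq z+|Y_k-Z_0|$. So $Z$ is $N$-linked, $\lambda(Z)=z+\theta$, and $Y_k\cap Z_0=\emptyset$. Since adding $Y_k$ to $Z_0$ raises $\lambda$ by $|Y_k|$, it does not lower the rank of the complement. Thus $\spn{Y_k}$ lies in the guts $G$ of $Z$.

Take $C$ and $H$ from Lemma \ref{lem:link}. Every nonzero vector of $G$ is parallel, modulo $\spn{C}$, to an element of $H$. Given $J$, let $G_1=\spn{J-Z}\cap G$, and choose $H_1\subseteq H$ with $\spn{C\cup H_1}=\spn{C}+G_1$. Let $J'=(J\cap Z)\cup C\cup H_1$. Then (ii) holds. Since $C$ is skew to $Z$,
\[\spn{J'}\cap\spn{Z}=\spn{J\cap Z}+G_1=\spn{J}\cap\spn{Z},\]
and (i) follows because $B\cup Y_k\subseteq Z$.
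\end{proof}

\section{The Structure Theorems}\label{sec:structure}

We first work with a fixed subfield. Note that the bound on the perturbation is linear in $j$.

\begin{theorem}\label{thm:main}
Let $\F_0$ be a proper subfield of $\F$, let $j\geq1$, and let $t=8dqj$. For all sufficiently large $n$, if $M$ is an $\F$-represented matroid with a minor $N\cong\PG(n-1,q)$, then either
\begin{itemize}
\item[(i)] $M$ has a minor $N'$ with $E(N')\subseteq E(N)$ and $\varepsilon(N')\geq q^{r(N')+j-2}$, or
\item[(ii)] $\dist(M,M')\leq t$ for some $M'$ that is confined to $\F_0$ modulo a partition into $N$-small sets.
\end{itemize}
\end{theorem}

\begin{proof}
We start by fixing constants. Let $T=t+1$ and $h=dT+1$. Let $\mu$ be the number of subspaces of $\F^{T+1}$, and let $s=(6T+1)h\mu^{3T}$. Choose $\theta>2T+2j$ with $q^{\theta-4}\geq3Ts$. Finally, let
\[a=\max\{s\theta+T,\;n_2(T,\theta)\}\qquad\text{and}\qquad n\geq n_0(a,T).\]

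Let $M$ be a counterexample whose ground set $E$ is as small as possible. By Theorem \ref{thm:unique}, there is an element $e\in E-E(N)$. One of $M\backslash e$ and $M/e$ has $N$ as a minor. It does not satisfy (i), so it satisfies (ii). Put $e$ back as a coloop or a loop, respectively, in a part by itself. We obtain $M'$ with $\dist(M,M')\leq T$ that is confined to $\F_0$ modulo a partition $\{E_1,\dots,E_g\}$ into $N$-small sets.

Let $(a'_e)$ be a standard representation of $M'$ in $V'=V_0\oplus\dots\oplus V_g$, with rational vectors $v_1,\dots,v_g$. By Lemma \ref{lem:dist}(iii), vectors $a_e=(a'_e,\ell_e)\in V'\oplus L$ represent $M$ modulo a subspace $P$, where $\dim L+\dim P\leq T$. In this proof, $\spn{A}$ is the span of $(a_e:e\in A)$ in $V'\oplus L$.

By Lemmas \ref{lem:dist}(i) and \ref{lem:common}, $N$ and $M'$ have a common minor $N_1\cong\PG(a-1,q)$. Every part is $N_1$-small, since $r_N(E_i)\leq\lambda_M(E_i)\leq T+1<a$. So Lemma \ref{lem:core} applies to $M'$ and $N_1$. Let $R$ be the set of indices $i$ for which $E_i$ contains an element $e_i$ of $N_1$.

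A \emph{port} of $E_i$ is a pair $(I,y)$ such that $I\subseteq E_i$ projects bijectively to a basis of $V_i$ and $I\cup y$ is a basis of $M'|E_i$. Its \emph{sides} are $I$ and $I\cup y$. If $v_i=0$, then $y$ is omitted and there is only one side. Fix a \emph{default} port $(I_i,y_i)$ for each part. By Lemma \ref{lem:core}, we can do this so that $y_i=e_i$ for all $i\in R$: let $I_i$ contain a basis, in $M'$, of the elements of $E_i$ that are contracted to obtain $N_1$. For $i\in R$, let $x_i\in V_0\oplus L$ be the unique vector of $\spn{I_i\cup y_i}$ whose component in $V'$ is $v_i$.

The vectors $x_i$ that correspond to a basis of $N_1$ are independent, so some $a-T$ of them are independent modulo $P$. From their indices choose disjoint sets $\Theta_1,\dots,\Theta_s$ of size $\theta$. Let $M_k$ be the extension of $M$ by a set $X_k$ of new elements, represented by $(x_i:i\in\Theta_k)$.

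\begin{claim}\label{cla:exists}
For each $k$, there is a $j$-witness for $X_k$ in $M_k$.
\end{claim}

\begin{subproof}
Suppose not, and apply Theorem \ref{thm:rooted} to $M_k$. Let $A$ be a part of the resulting partition. Then $\lambda_{M_k}(A)\leq t+1=T$ and $|A\cap X_k|<2j$.

Extend $M'$ to $M'_k$ by the vectors $(v_i:i\in\Theta_k)$. Then $\dist(M_k,M'_k)\leq T$, so $\lambda_{M'_k}(A)\leq2T$. By Lemma \ref{lem:core}, $M'_k$ has a minor obtained from $N_1$ by adding $X_k$ in parallel with an independent set. In this minor the complement of $A$ has rank more than $\theta-2j>2T$. By \eqref{eq:small}, $r_{N_1}(A)\leq2T<a$. Hence $r_N(E-A)\geq a>T$, and a second use of \eqref{eq:small} gives $r_N(A)\leq T$. So every part is $N$-small, and deleting $X_k$ shows that $M$ satisfies (ii). This is a contradiction.
\end{subproof}

The next two claims make many of these witnesses compatible with one rational minor of $M'$.

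\begin{claim}\label{cla:few}
For each $k$ there is a set $\Gamma_k$ of at most $3T$ indices with the following property. However we prescribe a port for each $E_i$ with $i\notin\Gamma_k$, some $j$-witness for $X_k$ meets each of these parts in a side of its prescribed port.
\end{claim}

\begin{subproof}
Choose coordinates for $V'\oplus L$ that respect its direct sum decomposition. By Lemma \ref{lem:test}, some $J$ satisfies \eqref{eq:test} in $M_k$ and is such that $J\cup X_k$ is spanning. As $J$ is independent in $M$, at most $\dim L$ of the sets $J\cap E_i$ are dependent in $M'$. As $J\cup X_k$ is spanning, $\spn{J\cap E_i}$ fails to project onto $V_i$ for at most $\dim P$ indices $i$. Call all remaining indices \emph{plain}. For plain $i$, the set $J\cap E_i$ is a side of some port.

Let $\omega$ assign a port $\omega_i$ to each plain $i$. Obtain $J(\omega)$ from $J$ by replacing each such $J\cap E_i$ with the side of $\omega_i$ of the same size. We simplify the matrix $A(J(\omega))$ of Lemma \ref{lem:test} as follows. For each plain $i$, with $\omega_i=(I,y)$, use the columns of $I$ to clear the $V_i$-components of the basis vectors of $P$, and also of $a_y$ if $y\in J(\omega)$. Scale the latter column so that its component in $V'$ is $v_i$. Then delete the columns of $I$ and the rows of $V_i$. Do the same in the conjugate copy. The resulting matrix $B(\omega)$ has independent columns if and only if $A(J(\omega))$ does.

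The shape of $B(\omega)$ does not depend on $\omega$. Each entry is a sum of functions of single coordinates $\omega_i$. Moreover, the entries are constant outside the $2\dim L$ rows that come from $L$ and the $2\dim P$ columns that come from $P$. Fix a maximal square submatrix that is nonsingular for some $\omega$ with $J(\omega)=J$, and let $f(\omega)$ be its determinant. Then $f$ is a sum of functions that each depend on at most $2T$ coordinates.

Write $[\omega_i=o]$ for the indicator of the event $\omega_i=o$. The function $f$ has a unique expansion as a linear combination of products $\prod_{i\in\Gamma}[\omega_i=o_i]$ in which no $o_i$ is a default port. Only sets $\Gamma$ of size at most $2T$ occur. Choose a product with nonzero coefficient and with $|\Gamma|$ maximum. Fixing the coordinates outside $\Gamma$, in any way, does not change this coefficient. So the coordinates in $\Gamma$ can then be chosen to make $f(\omega)\neq0$, and $J(\omega)$ is a $j$-witness by Lemma \ref{lem:test}. Let $\Gamma_k$ consist of $\Gamma$ and the indices that are not plain.
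\end{subproof}

A port $(I,y)$ of $E_i$ is \emph{adapted} to a set $F\subseteq E_i$ if $\spn{F\cap I}$ and $\spn{F}$ have the same projection to $V_i$. Every $F$ has an adapted port.

\begin{claim}\label{cla:random}
There are a set $\cK\subseteq\{1,\dots,s\}$ of size $h$, a set $\Gamma$ of at most $3Ts$ indices that is disjoint from $\Theta_k$ for all $k\in\cK$, and for each $i$ a set $F_i\subseteq E_i$ with an adapted port, such that the following hold.
\begin{itemize}
\item[(1)] If $i\notin\Gamma$, then the port is the default port and $F_i=I_i$.
\item[(2)] For each $k\in\cK$, some $j$-witness for $X_k$ meets each $E_i$ with $i\notin\Theta_k$ either in $F_i$ or in a side of the port.
\end{itemize}
\end{claim}

\begin{subproof}
For $u\in P$, let $u^{(i)}$ be its component in $V_i$. The \emph{type} of $F\subseteq E_i$ is the subspace
\[\{(\alpha,\ell,u)\in\F\oplus L\oplus P:\alpha v_i+\ell+u^{(i)}\in\spn{F}\}.\]
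There are at most $\mu$ types. A vector $w\in V_0\oplus L$ lies in $\spn{J}+P$ if and only if $w+u=\sum_i(\alpha_iv_i+\ell_i+u^{(i)})$ for some $u\in P$ and some triples $(\alpha_i,\ell_i,u)$ in the types of the sets $J\cap E_i$. Hence the trace of $J$ is unchanged when $J\cap E_i$ is replaced by a set of the same type.

Form a digraph on $\{1,\dots,s\}$ with an arc from $k$ to $l\neq k$ whenever $\Gamma_k$ meets $\Theta_l$. All outdegrees are at most $3T$, so the underlying graph is $(6T+1)$-colorable. It therefore has a stable set $\cK_0$ of size $h\mu^{3T}$. Let $\Gamma=\bigcup_{k\in\cK_0}(\Gamma_k-\Theta_k)$. This set is disjoint from $\Theta_k$ for all $k\in\cK_0$.

For each $i\in\Gamma$, list one subset of $E_i$ of each type that occurs, each with an adapted port. Choose $F_i$ and its port uniformly at random from this list, independently for different $i$. For $i\notin\Gamma$, follow (1). Fix $k\in\cK_0$ and condition on the choices outside $\Gamma_k$. Claim \ref{cla:few} gives a witness $J$ that uses the chosen ports outside $\Gamma_k$. With probability at least $\mu^{-3T}$, the sets $F_i$ and $J\cap E_i$ have the same type for all $i\in\Gamma_k-\Theta_k$, and then (2) holds for $k$. So the expected number of $k\in\cK_0$ for which (2) holds is at least $h$.
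\end{subproof}

From now on, $(I_i,y_i)$ denotes the port given by Claim \ref{cla:random}. Let
\[I_i^*=F_i\cap I_i\qquad\text{and}\qquad E_0=\bigcup_i\bigl((F_i\cup I_i\cup y_i)-I_i^*\bigr).\]
Let $V''$ be the span of $V_0$ and the vectors $a'_f$ with $f\in\bigcup_i(I_i-I_i^*)$. Then $V'\oplus L$ is the direct sum of $V''\oplus L$ and $\spn{\bigcup_iI_i^*}$. Let $\pi$ be the projection onto the first summand. For $e\in E_i$ we have $a_e-\pi(a_e)\in\spn{I_i^*}$.

Consider the component in $V''$ of $\pi(a_e)$, for $e\in E_0\cap E_i$. It is $a'_e$ if $e\in I_i$, and it is a multiple of $v_i$ if $e\in F_i$. If $e=y_i$, it is a nonzero multiple of $v_i$ plus a combination of $(a'_f:f\in I_i-I_i^*)$. We can therefore scale the vectors $\pi(a_e)$ to obtain $(b_e:e\in E_0)$ in which all of these coefficients are $0$ or $1$. Take as a basis of $V''$ the unit vectors of $V_0$ together with the components of the $b_f$ with $f\in\bigcup_i(I_i-I_i^*)$. Then every $b_e$ has a rational component in $V''$.

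In the matroid represented by these components, contracting the sets $I_i-I_i^*$ turns $y_i$ into $v_i$. So, by Lemma \ref{lem:core}, this matroid has a minor $N_2$ on $\{y_i:i\in R\}$, and $e_i\mapsto y_i$ is an isomorphism from $N_1$ to $N_2$. For $i\in R-\Gamma$ we have $y_i=e_i\in E(N)$ and $b_{y_i}=x_i$.

Apply Lemma \ref{lem:reroute} to $(b_e:e\in E_0)$ and $N_2$, with $Q=L+\pi(P)$ and the sets $Y_k=\{y_i:i\in\Theta_k\}$ for $k\in\cK$. Let $k$ be the index that it provides, and let $W$ be the span of $(x_i:i\in\Theta_k)$. Let $J$ be a witness for $X_k$ as in Claim \ref{cla:random}(2), and let $S=(\spn{J}+P)\cap W$ be its trace.

\begin{claim}\label{cla:both}
There is a set $J^*\subseteq E$ with trace $S$ such that every nonzero rational vector of $W$ is congruent modulo $\spn{J^*}$ to a multiple of $a_e$ for some $e\in E(N_2)$.
\end{claim}

\begin{subproof}
Let $J_0=J\cap(E_0-Y_k)$ and $J_1=J-J_0$. Then $J_1$ is the union of the sets $I_i^*$ for $i\notin\Theta_k$ and the sets $J\cap E_i$ for $i\in\Theta_k$. Let $J_0'$ be the set that Lemma \ref{lem:reroute} gives for $J_0$, and let $J^*=J_0'\cup J_1$. For $e\in E_0-Y_k$, the vector $b_e$ is congruent modulo $\spn{J_1}$ to a nonzero multiple of $a_e$. The statement about rational vectors thus follows from Lemma \ref{lem:reroute}(ii).

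Let $U$ and $U'$ be the spans of $(b_e:e\in J_0)$ and $(b_e:e\in J_0')$. The traces of $J$ and $J^*$ are the intersections of $W$ with $U+\spn{J_1}+P$ and $U'+\spn{J_1}+P$. Suppose that $w=u+u_1\in W$, where $u\in U$ and $u_1\in\spn{J_1}+P$. Then $u_1\in V''\oplus L$, so $u_1=\pi(u_1)$. For $i\in\Theta_k$ we have $\pi\spn{E_i}\subseteq\F x_i+L$, and hence $u_1\in Q+W$. So $u\in U\cap(Q+W)\subseteq U'$, by Lemma \ref{lem:reroute}(i). The same argument applies with $U$ and $U'$ exchanged, so the traces are equal.
\end{subproof}

We finish by counting points in $W/S$, a space of dimension at most $\theta-j$. Since $S\cap\sigma S=\{0\}$, no nonzero rational vector lies in $S$. Suppose that a rational subspace $W_0$ maps to a single point of $W/S$. Then $W_0\cap S$ and $W_0\cap\sigma S$ are hyperplanes of $W_0$ that meet trivially, so $\dim W_0\leq2$. The rational vectors therefore occupy at least
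\[\frac{q^\theta-1}{q^2-1}\geq q^{\theta-2}+q^{\theta-4}\]
points of $W/S$. By Claim \ref{cla:both}, each of these points contains an element of $E(N_2)$ in $M/J^*$. At most $|\Gamma|\leq q^{\theta-4}$ of these elements lie outside $E(N)$. The restriction of $M/J^*$ to the others satisfies (i). This contradiction completes the proof.
\end{proof}

Choosing the subfield correctly gives the next theorem. Theorem \ref{thm:local} is the case in which $f$ is constant.

\begin{theorem}\label{thm:function}
For every function $f:\mathbb{Z}_{\geq0}\to\mathbb{Z}_+$ there is an integer $t^*$ such that the following holds for all sufficiently large $n$. If $M$ is an $\F$-represented matroid with a minor $N\cong\PG(n-1,p)$, then there are a subfield $\F_0$ and an integer $t\leq t^*$ such that
\begin{itemize}
\item[(i)] $M$ has a $\PG(f(t)-1,\F_0)$-minor whose ground set lies in $E(N)$, and
\item[(ii)] $\dist(M,M')\leq t$ for some $M'$ that is confined to $\F_0$ modulo a partition into $N$-small sets.
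\end{itemize}
\end{theorem}

\begin{proof}
Let $q_1>\dots>q_u=p$ be the orders of the subfields of $\F$. Let $t_1=0$ and $m_1=\max\{3,f(0)\}$. For $i\geq2$, take $\alpha$ from Theorem \ref{thm:gk} with the parameters $|\F|$, $q_i$, and $m_{i-1}$. Choose $j$ with $q_i^{j-2}\geq\alpha$, and let $t_i$ be the corresponding bound in Theorem \ref{thm:main} for $\GF(q_i)$. Choose $m_i\geq\max\{m_{i-1},f(t_i),p^{t_i+1}\}$ large enough for that theorem. Let $t^*=\max_it_i$, and let $n\geq m_u$.

Let $i$ be least such that $M$ has a minor $N_0\cong\PG(m_i-1,q_i)$ with $E(N_0)\subseteq E(N)$. Put $\F_0=\GF(q_i)$ and $t=t_i$, so that (i) holds. If $i=1$, then (ii) holds with $M'=M$ and the partition into singletons. Otherwise, apply Theorem \ref{thm:main} to $M$ and $N_0$. Its first outcome would contradict the choice of $i$, by Theorems \ref{thm:gk} and \ref{thm:unique}. So we obtain $M'$ and a partition into $N_0$-small sets.

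Suppose that some part $A$ is not $N$-small. Since $\lambda_M(A)\leq t+1$, it follows from \eqref{eq:small} that $|E(N)-A|<p^{t+1}\leq m_i$. This is impossible, because $E(N_0)-A$ spans $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Theorem \ref{thm:function} with $f$ equal to the constant $m$. Let $s=3t^*+3$ and $t=s+2t^*$, and take $n>2s$ sufficiently large. In this proof, a \emph{geometry} is a $\PG(n-1,p)$-minor of $M$. For each geometry $N$, let $M'_N$ and $\cP_N$ be the matroid and partition given by Theorem \ref{thm:function}. Every $A\in\cP_N$ has $\lambda_M(A)\leq t^*+1$. We say that $N$ \emph{enters} a set $B$ if $E-B$ is $N$-small. The connectivity function is additive over a direct sum, so \eqref{eq:split} and Lemma \ref{lem:dist}(ii) give
\begin{equation}\label{eq:three}
\lambda_M(B\cap A)+\lambda_M(B-A)\leq\lambda_M(B)+3\lambda_M(A)
\end{equation}
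for all $A,B\subseteq E$.

We construct a rooted tree whose nodes are sets $B$ with $\lambda_M(B)\leq s$. The root is $E$. The children of $B$ will be disjoint proper subsets of $B$, and the bag of $B$ consists of its elements that lie in no child. The branches at $B$ are then its children and, if $B\neq E$, the set $E-B$. So the adhesion is at most $s$.

Suppose first that some geometry $N$ enters $B$ and satisfies $\lambda_M(B\cap A)\leq s$ for all $A\in\cP_N$. Let the children of $B$ be the nonempty sets $B\cap A$. They are proper subsets, since $B$ is not $N$-small. The matroid $M'_N|B\oplus M'_N|(E-B)$ is confined, modulo the partition at $B$, to the subfield associated with $N$. Its distance from $M$ is at most $t^*+(s+t^*)=t$. So this node satisfies (i) and (ii).

Otherwise, for each geometry $N$ that enters $B$, some $A\in\cP_N$ has $\lambda_M(B\cap A)>s$. Then $B-A$ is a proper subset of $B$, and $\lambda_M(B-A)\leq s$ by \eqref{eq:three}. Also, $N$ enters $B-A$, because $r_N((E-B)\cup A)\leq2s<n$. So there is a family $\mathcal{B}$ of proper subsets of $B$, each with $\lambda_M\leq s$, such that every geometry that enters $B$ enters a member of $\mathcal{B}$. Choose $\mathcal{B}$ so that the sum of the sizes of its members is minimum.

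Suppose that distinct $B_1,B_2\in\mathcal{B}$ intersect. By symmetry and submodularity of $\lambda_M$, we may assume that $\lambda_M(B_1-B_2)\leq\lambda_M(B_1)$. If $N$ enters $B_1$ but not $B_2$, then $r_N((E-B_1)\cup B_2)\leq2s$, so $N$ enters $B_1-B_2$. We could thus replace $B_1$ by $B_1-B_2$, contrary to minimality. So the members of $\mathcal{B}$ are disjoint, and we take them as the children of $B$. A geometry living at $B$ would enter $B$, and hence would enter a child, which would then not be small. So no geometry lives at this node, and there is nothing to check.
\end{proof}

\begin{remark}\label{rem:converse}
Suppose that $M$ has a tree-decomposition as in Theorem \ref{thm:global}, and that all the subfields involved are proper. Then $M$ has no $\PG(m'-1,\F)$-minor, for some $m'$ depending only on $\F$, $n$, and $t$. Indeed, for large $m'$ such a minor lives at some node, and so does each of its $\PG(n-1,p)$-restrictions. Lemmas \ref{lem:common} and \ref{lem:core} then give a $\PG(2,\F)$-minor in a matroid over a proper subfield, which is impossible. Thus Theorem \ref{thm:global} characterizes the exclusion of a geometry over $\F$, up to the values of the constants.
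\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Highly connected matroids}
A matroid $M$ is \emph{vertically $k$-connected} if one of $A$ and $E-A$ is spanning whenever $\lambda_M(A)<k-1$. It is \emph{cyclically $k$-connected} if its dual is vertically $k$-connected. Let $M$ be vertically $k$-connected with a projective geometry minor $N$. Then
\begin{equation}\label{eq:spans}
E-A\text{ spans }M\text{ if }A\text{ is $N$-small and }\lambda_M(A)<\min\{k-1,r(N)\}.
\end{equation}
For otherwise $A$ is spanning, and $\lambda_M(A)=r_M(E-A)\geq r(N)$.

\begin{lemma}\label{lem:connected}
In Theorem \ref{thm:function}, suppose that $n>(t^*+1)^2$ and that $M$ is vertically $(2t^*+3)$-connected. Then $M$ is at distance at most $2t$ from a represented matroid that is confined to $\F_0$.
\end{lemma}

\begin{proof}
Take a standard representation of $M'$. Let $A$ be a union of at most $t+1$ parts. Then $\lambda_M(A)\leq2t+1$ and $r_N(A)\leq(t+1)^2$. By \eqref{eq:spans}, $E-A$ spans $M$, so $r(M')-r_{M'}(E-A)\leq t$. Hence the spaces $V_i$ of the parts in $A$ have total dimension at most $t$. As this holds for any $t+1$ parts, $\dim(V_1\oplus\dots\oplus V_g)\leq t$. The quotient of $M'$ by this space is confined to $\F_0$.
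\end{proof}

This gives \cite[Theorem 3.4]{ggw15}, and also its analogue for cyclic connectivity.

\begin{corollary}\label{cor:connected}
For each $m$ there are $k,n,t\in\mathbb{Z}_+$ such that the following holds. If an $\F$-represented matroid is vertically or cyclically $k$-connected, and has a $\PG(n-1,p)$-minor but no $\PG(m-1,\F)$-minor, then it is a rank-$(\leq t)$ perturbation of a represented matroid that is confined to a proper subfield.
\end{corollary}

\begin{proof}
The vertical case follows from Theorem \ref{thm:function} and Lemma \ref{lem:connected}. The cyclic case follows by duality, since the dual of a projective geometry is a minor of every large enough geometry over the same field.
\end{proof}

\subsection{Subfield templates}
We recall a definition from \cite{ggw15}. A \emph{subfield template} over $\F$ is a tuple $\Phi=(\F_0,C,D,Y,A_1,A_2,\Delta,\Lambda)$. Here $\F_0$ is a subfield, the sets $C$, $D$, and $Y$ are finite and disjoint, $A_1\in\F^{D\times C}$ and $A_2\in\F_0^{D\times Y}$, and $\Lambda$ and $\Delta$ are subspaces of $\F_0^D$ and $\F_0^{C\cup Y}$. A matrix $A\in\F^{B\times(E-B)}$, with $D\subseteq B$ and $C,Y\subseteq E-B$, \emph{conforms} to $\Phi$ if
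\begin{itemize}
\item[(i)] $A[D,C]=A_1$, $A[D,Y]=A_2$, and all entries outside $A[D,C]$ lie in $\F_0$,
\item[(ii)] each column of $A[D,E-(B\cup C\cup Y)]$ lies in $\Lambda$, and
\item[(iii)] each row of $A[B-D,C\cup Y]$ lies in $\Delta$.
\end{itemize}
The class $\cM(\Phi)$ consists of the represented matroids isomorphic to $M([I,A])/C\backslash D$ for such a matrix $A$.

A simpler description will be enough for us. Let $z\geq0$, let $P$ be a subspace of $\F^z$, and let $Y$ be a subset of $\F^z$. Let $\cC(\F_0,z,P,Y)$ be the class of matroids that are represented in $\F^z\oplus\F^r$ modulo $P$, for some $r$, by $Y$ together with a finite family of rational vectors.

\begin{lemma}\label{lem:template}
We have $\cC(\F_0,z,P,Y)=\cM(\Phi)$ for some subfield template $\Phi$ with $\Delta=\{0\}$.
\end{lemma}

\begin{proof}
Let $\F^D=\F^z\oplus\F^Y$, and let $u_y$ be the unit vector indexed by $y\in Y$. Let the columns of $A_2$ be the vectors $u_y$. Let the columns of $A_1$ be the vectors $y-u_y$ together with a basis of $P$. Put $\Lambda=\F_0^z\oplus\{0\}$. Contracting $C$ identifies $u_y$ with $y$ and factors out $P$. So $\cM(\Phi)$ consists of the members of $\cC(\F_0,z,P,Y)$ whose rational family includes the unit vectors of $\F^r$. Every member can be put in this form by a rational change of basis that fixes $\F^z$, followed by removal of the unused coordinates.
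\end{proof}

The next result is \cite[Theorem 4.1]{ggw15}, with the added information that $\Delta$ is not needed.

\begin{theorem}\label{thm:templates}
Let $\cM$ be a minor-closed class of $\F$-represented matroids. There are $k,n\in\mathbb{Z}_+$ and finitely many subfield templates $\Phi_1,\dots,\Phi_s$, each with $\Delta=\{0\}$, such that
\begin{itemize}
\item[(i)] $\cM$ contains each class $\cM(\Phi_i)$, and
\item[(ii)] every simple vertically $k$-connected member of $\cM$ with a $\PG(n-1,p)$-minor lies in some $\cM(\Phi_i)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $b\geq z$, the \emph{$b$-th universal member} of $\cC(\F_0,z,P,Y)$ is the one whose rational family has one vector from each point of $\F_0^b$. Each member of the class is a minor of the $b$-th universal member for all large $b$. To see this, replace each vector $u$ of its rational family by $u+u'+u''$, where $u'$ and $u''$ are new unit vectors, and contract $u'$ and $u''$.

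Let $c=2[\F:\GF(p)]$. For each $t$, there are finitely many classes $\cC(\F_0,z,P,Y)$ with $z\leq ct$. So we can choose $b(t)\geq\max\{3,ct\}$ such that any of these classes whose $b(t)$-th universal member lies in $\cM$ is contained in $\cM$. Let $a(t)=n_1(b(t))$ and $f(t)=n_0(a(t),2t)$. Take $t^*$ from Theorem \ref{thm:function}, take $n$ sufficiently large, and let $k=ct^*+3$. Our templates are those given by Lemma \ref{lem:template} for the classes with $z\leq ct^*$ that are contained in $\cM$. Thus (i) holds.

Let $M$ be as in (ii). By Theorem \ref{thm:function} and Lemma \ref{lem:connected}, there are $t\leq t^*$ and a subfield $\F_0$ such that $M$ has a $\PG(f(t)-1,\F_0)$-minor and $\dist(M,M')\leq2t$ for some $M'$ confined to $\F_0$. By Lemma \ref{lem:common}, $M$ and $M'$ have a common minor $N\cong\PG(a(t)-1,\F_0)$. Apply Lemma \ref{lem:dist}(iii), and then Lemma \ref{lem:lift} with $Q=L+P$. We obtain rational vectors that represent a matroid $M_0$ on $E\cup B$, where $|B|\leq ct$ and $N$ is a minor of $M_0$. Those indexed by $E$ represent $M$ modulo the subspace $P_0=\phi^{-1}(P)$ of $\spn{B}$. Here and below, spans are taken over $\F$.

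Choose an $N$-small set $Z\supseteq B$ that minimizes $z=\lambda_{M_0}(Z)$. Then $Z$ is $N$-linked and $z\leq ct$. Its guts $G$ is a rational subspace, which we identify with $\F^z$. Since $P_0\subseteq\spn{Z}$, the images of $\spn{Z}$ and $\spn{E-Z}$ modulo $P_0$ meet in the image of $G$. So $\lambda_M(Z\cap E)\leq z$, and $E-Z$ spans $M$ by \eqref{eq:spans}. Hence each element of $Z\cap E$ is represented in $M$ by a vector of $G$. These vectors are distinct, as $M$ is simple; let $Y$ be the set of them. Since $P_0\cap\spn{E-Z}=P_0\cap G$, we have $M\in\cC(\F_0,z,P_0\cap G,Y)$.

Finally, let $C$ and $H$ be given by Lemma \ref{lem:link} for $M_0$, $Z$, and $b(t)$. Then $(M/C)|(H\cup(Z\cap E))$ is the $b(t)$-th universal member of this class, and it lies in $\cM$. So the class is contained in $\cM$, and (ii) follows.
\end{proof}

\subsection{Consequences}
Grace and Van Zwam \cite[Hypotheses 4.2, 4.4, and 4.5]{gvz18} proposed three replacements for the perturbation statement that they refuted. By Corollary \ref{cor:connected}, all three hold for the members of a proper minor-closed class that have a large enough $\PG(n-1,p)$-minor, and so does the original statement \cite[Theorem 3.1]{ggw15}.

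Theorem \ref{thm:local} also shows why their construction has no analogue for subfields. That construction attaches many gadgets along $4$-separations, which cyclic connectivity can tolerate. Next to a large geometry, only direct sums and $2$-sums remain after a bounded perturbation, and either kind of connectivity makes all but boundedly many of them trivial.

Finally, Theorem \ref{thm:global} reduces the Matroid Structure Theorem to the nodes at which no large projective geometry lives. Those nodes remain to be described. Our argument does not reach them, because we know of no matching condition that detects frame matroids as Lemma \ref{lem:test} detects subfields.

\end{document}
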